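\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\s{\sigma}
\def\t{\tau}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Short proofs for three problems in rank two]
{Short proofs for three problems about automorphisms of the free
group of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_2$ be the free group of rank two. We derive three decidability
theorems of D.~Lee from one elementary lemma, which describes how the
automorphism $a \mapsto ab$, $b \mapsto b$ acts on the maximal positive
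and negative subwords of a cyclic word.

For potential positivity of a word $u$, we show that products of at
most $\|u\|$ elementary automorphisms suffice, where $\|u\|$ is the
cyclic length.

For bounded translation equivalence, which is our main concern, we
prove Lee's finite criterion, its converse, and the explicit bounds on
the ratio of cyclic lengths. A one-line identity replaces the original
case analysis.

Finally, we use the same lemma to recognize the fixed point groups of
automorphisms of $F_2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $F_2$ be free on $\{a,b\}$. For $w \in F_2$, we write $|w|$ for its
length, $[w]$ for the cyclically reduced cyclic word representing its
conjugacy class, and $\|w\|$ for the length of $[w]$. Automorphisms act
on cyclic words and are composed from right to left. We write
$\phi \equiv \psi$ if $\phi$ and $\psi$ differ by an inner
automorphism. An automorphism is of \emph{type (W1)} if it permutes
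$\{a,b\}^{\pm 1}$. Such automorphisms preserve cyclic length.

Following Lee \cite{lee-problems}, define
\[
\s : a \mapsto ab,\ b \mapsto b, \qquad
\t : a \mapsto a,\ b \mapsto ba.
\]
A \emph{chain of type (C1)} is a formal product of factors $\s,\t$, and
a \emph{chain of type (C2)} is a formal product of factors
$\s^{-1},\t^{-1}$. The empty chain has both types. The \emph{length}
$|\psi|$ of a chain $\psi$ is its number of factors.

Two symmetries will be used repeatedly. Interchanging $a$ and $b$
interchanges $\s$ and $\t$. The involution $\iota : a \mapsto a$,
$b \mapsto b^{-1}$ satisfies $\iota\s\iota = \s^{-1}$ and
$\iota\t\iota \equiv \t^{-1}$. Hence a statement about chains of type
(C2) acting on $w$ is a statement about chains of type (C1) acting on
$\iota(w)$.

Let $M(\phi)$ be the matrix by which $\phi$ acts on the abelianization
$\Z^2$. Thus
\[
S := M(\s) = \begin{pmatrix} 1&0\\ 1&1 \end{pmatrix}, \qquad
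R := M(\t) = \begin{pmatrix} 1&1\\ 0&1 \end{pmatrix}.
\]
By Nielsen's theorem \cite[Proposition I.4.5]{ls}, $M$ maps
$\operatorname{Aut}(F_2)$ onto $GL_2(\Z)$, and its kernel is the group
of inner automorphisms. This gives a quick proof of the following
normal form from \cite{lee-te}.

\begin{lemma}\label{lem:normal}
Every automorphism $\phi$ of $F_2$ satisfies $\phi \equiv \b\psi$ for
some $\b$ of type (W1) and some chain $\psi$ of type (C1) or (C2).
\end{lemma}

\begin{proof}
Let $M(\phi)$ have rows $(p,q)$ and $(r,s)$. Since $ps$ and $qr$ are
consecutive integers, $(pq)(rs) \ge 0$. Replacing $\phi$ by
$\iota\phi\iota$ if necessary, we may assume $pq \ge 0$ and $rs \ge 0$.
By changing the signs and the order of the rows, we obtain a
nonnegative matrix of determinant $1$. Unless such a matrix is the
identity, one of its rows is entrywise at least the other. Repeated
subtraction of rows therefore writes it as a product of copies of $S$
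and $R$.
\end{proof}

We consider the three problems from the list \cite{bms} that Lee
treated for $F_2$ in \cite{lee-problems}. The first is problem F34a.

\begin{definition}
A word is positive if all of its letters are $a$ or $b$. An element of
$F_2$ is potentially positive if some automorphism carries it to a
positive word.
\end{definition}

Algorithms recognizing these elements were given by Goldstein
\cite{goldstein}, Lee \cite{lee-problems} and Silva--Weil \cite{sw}.
Koch-Hyde, O'Connor and Olive have since found a quadratic one; see the
survey \cite{shpilrain}. In Section 2 we prove our basic lemma and
deduce Lee's theorem on this problem, with chains of length $\|u\|$ in
place of $2\|u\|+3$.

The second problem, F38c in the online version of \cite{bms}, concerns
a notion of Kapovich--Levitt--Schupp--Shpilrain \cite{klss}.

\begin{definition}
Nontrivial elements $u,v \in F_2$ are boundedly translation equivalent
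if there is $C>0$ such that $1/C \le \|\phi(u)\|/\|\phi(v)\| \le C$ for
all automorphisms $\phi$ of $F_2$.
\end{definition}

Kapovich--Lustig \cite{kl} showed that this relation holds generically.
Lee \cite[Theorems 3.7 and 3.8]{lee-problems} gave a finite criterion
for it, together with explicit bounds on the ratio. That proof uses
four lemmas, two corollaries and a simultaneous induction on three
ratios, and it rests on the cancellation analysis of \cite{lee-te}. We
know of no other proof, and \cite{shpilrain} records no later progress
on the problem.

In Section 3 we prove both theorems in full, using only Lemma
\ref{lem:normal} and the basic lemma. The criterion, and the plan of
shortening a chain and comparing ratios term by term, are Lee's. The
decomposition of a word into blocks that we use is the one-word case of
the decomposition of a Stallings graph into \emph{bridges}, whose
evolution under such automorphisms was studied by Silva--Weil
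\cite[Section 4]{sw}. What we add is the observation that only blocks
which are powers of a single letter need to be remembered. Their total
length never increases. At a step where it does not decrease, the
corresponding factor can be deleted from the chain, and the effect on
the final length is given by an exact formula (Lemma
\ref{lem:delete}).

The third problem is F1b.

\begin{definition}
A subgroup of $F_2$ is a fixed point group if it equals
$\Fix\phi = \{w : \phi(w)=w\}$ for some automorphism $\phi$.
\end{definition}

The list of these subgroups is known from the work of Bestvina--Handel
\cite{bh} and Collins--Turner \cite{ct}, and Ventura \cite{ventura}
showed how to recognize, in any rank, the subgroups fixed by families
of automorphisms. In Section 4, which is independent of Section 3, we
rederive the list from the basic lemma and a theorem of Dyer--Scott
\cite{ds}. We then obtain an algorithm and the bounds of
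\cite[Theorem 4.6]{lee-problems}.

\section{Potential positivity in $F_2$}

Let $w$ be a nontrivial cyclic word. If $w$ has both positive and
negative letters, write it, without cancellation, as
\[
w = [P_1 Q_1^{-1} \cdots P_c Q_c^{-1}],
\]
where the $P_i$ and $Q_i$ are nonempty positive words. We call these
$2c$ words the \emph{blocks} of $w$ and put $c(w)=c$. A block is
\emph{pure} if it is a power of $a$ or of $b$, and \emph{mixed}
otherwise. The \emph{pattern} of $w$ is the cyclic sequence
$(P_1,Q_1^{-1},\dots,P_c,Q_c^{-1})$ with each mixed block replaced by a
symbol $*$, the signs being kept. For example,
$[a^2 b^{-1}a^{-1} b^2 a b^{-3}]$ has pattern
$(a^2, *^{-1}, *, b^{-3})$. If all letters of $w$ have the same sign,
we agree that $w$ has no blocks, that $c(w)=0$, and that its pattern is
empty.

Let $\mu(w)$ be the total length of the pure blocks of $w$. Then
$0 \le \mu(w) \le \|w\|$, and the pattern determines both $c(w)$ and
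$\mu(w)$. We say that $\a \in \{\s,\t\}$ is \emph{neutral at $w$} if
$\a(w)$ has the same pattern as $w$. Finally, $n(w;x)$ denotes the
number of letters $x^{\pm1}$ in $w$. For a nontrivial element of $F_2$,
all these terms refer to its cyclic word.

Here is the basic lemma.

\begin{lemma}\label{lem:basic}
The following statements hold for every nontrivial cyclic word $w$, as
do those obtained by interchanging $a,\s$ with $b,\t$.
\begin{itemize}
\item[(i)] $n(\s(w);a)=n(w;a)$ and
$n(\s(w);b)=n(w;b)+n(w;a)-2c(w)$.
\item[(ii)] The pattern of $w$ determines the pattern of $\s(w)$.
\item[(iii)] Either $\mu(\s(w))<\mu(w)$, or $\s$ is neutral at $w$. In
the latter case every block of $w$ contains $a$, and
$\|\s(w)\| \ge \|w\|$.
\end{itemize}
\end{lemma}

\begin{proof}
If $c(w)=0$, nothing cancels and all three statements are clear. Let
$c(w) \ge 1$. For a block $P$, the positive word $\s(P)$ ends in $b$.
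Let $\widehat P$ be $\s(P)$ with this last letter removed. Then
\begin{equation}\label{eq:hat}
\s(w) = [\widehat P_1 \widehat Q_1^{\,-1} \cdots
\widehat P_c \widehat Q_c^{\,-1}],
\end{equation}
and
\begin{equation}\label{eq:table}
\widehat{b^r}=b^{r-1}, \qquad \widehat a=a, \qquad
\widehat P \text{ is mixed for every other } P.
\end{equation}
If $P \ne b$, then $\widehat P$ is nonempty and has the same first and
last letters as $P$. If $P=b$, then $\widehat P$ is empty. In that case
its two neighbors (which may coincide) contain $a$, so they do not
vanish, and they occur with the same sign. Hence there is no
cancellation in \eqref{eq:hat}. Counting letters gives (i).

The blocks of $\s(w)$ are thus found by replacing each block $P$ by
$\widehat P$, discarding empty words, and joining neighbors of equal
sign. (If only one sign remains, there are no blocks.) A mixed block
stays mixed under these operations, whatever its spelling. This
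proves (ii).

It also shows that the pure blocks of $\s(w)$ are assembled from words
$\widehat P$ with $P=a$ or $P=b^r$. By \eqref{eq:table},
$\mu(\s(w))<\mu(w)$ unless every pure block of $w$ equals $a$. If every
pure block does equal $a$, then \eqref{eq:table} shows that the pattern
is unchanged. Moreover, each of the $2c(w)$ blocks then contains $a$,
so (i) gives $\|\s(w)\|-\|w\|=n(w;a)-2c(w) \ge 0$. This proves (iii).
\end{proof}

The first application strengthens \cite[Theorem 2.2]{lee-problems}.

\begin{theorem}\label{thm:pp}
If $u \ne 1$ is potentially positive, then $[\b\psi(u)]$ is positive
for some $\b$ of type (W1) and some chain $\psi$ with
$|\psi| \le \|u\|$.
\end{theorem}

Since a conjugate of a positive word is potentially positive, the
theorem justifies the following procedure.

\begin{algorithm}
Given $u \ne 1$, compute $[\b\psi(u)]$ for all $\b$ of type (W1) and
all chains $\psi$ of length at most $\|u\|$. The element $u$ is
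potentially positive exactly when one of these cyclic words is
positive.
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:pp}]
Call a cyclic word \emph{coherent} if some automorphism of type (W1)
makes it positive, that is, if it does not contain both a letter and
its inverse. Coherence depends only on the pattern. Indeed, every word
with empty pattern is coherent, and any other coherent word has only
pure blocks and so is determined by its pattern.

By Lemma \ref{lem:normal}, there is a shortest chain $\psi$ for which
$[\psi(u)]$ is coherent. By symmetry we may take it to be of type (C1).
Apply its factors to $[u]$ one at a time. If some step were neutral,
then by Lemma \ref{lem:basic}(ii) we could omit it without changing the
final pattern, contrary to minimality. So every step decreases $\mu$,
and $|\psi| \le \mu(u) \le \|u\|$.
\end{proof}

\section{Bounded translation equivalence in $F_2$}

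For an automorphism $\a$ and a cyclic word $w$, put
\[
d_\a(w)=\|\a(w)\|-\|w\|.
\]
We need one lemma, which measures the effect of deleting a neutral
step.

\begin{lemma}\label{lem:delete}
Let $\a \in \{\s,\t\}$ be neutral at $w$, and let $x \in \{a,b\}$ be
the generator fixed by $\a$. Then, for every chain $\chi$ of type (C1),
\begin{equation}\label{eq:delete}
\|\chi\a(w)\|=\|\chi(w)\|+|\chi(x)|\,d_\a(w).
\end{equation}
In particular, $d_\a(\a^j(w))=d_\a(w) \ge 0$ for all $j \ge 0$.
\end{lemma}

\begin{proof}
Let $\nu(w)$ be the column vector with entries $n(w;a)$ and $n(w;b)$.
Suppose that $w'$ and $w''$ have the same pattern, and let
$\gamma \in \{\s,\t\}$. Since $c(w')=c(w'')$, Lemma \ref{lem:basic}(i)
gives
\[
\nu(\gamma(w'))-\nu(\gamma(w''))=M(\gamma)\bigl(\nu(w')-\nu(w'')\bigr).
\]
By Lemma \ref{lem:basic}(ii), $\gamma(w')$ and $\gamma(w'')$ again have
the same pattern, so this can be iterated along $\chi$. Start with the
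pair $\a(w),w$, for which $\nu(\a(w))-\nu(w)=d_\a(w)\,\nu(x)$. We get
\[
\nu(\chi\a(w))-\nu(\chi(w))=d_\a(w)\,M(\chi)\nu(x)
=d_\a(w)\,\nu(\chi(x)),
\]
because $\chi(x)$ is a positive word. Adding the two entries gives
\eqref{eq:delete}. For the last assertion, take $\chi=\a^j$ and use
Lemma \ref{lem:basic}(iii).
\end{proof}

For the rest of this section, fix nontrivial $u,v \in F_2$ and integers
\[
N \ge \|u\|+\|v\|, \qquad k \ge \max\{\|u\|,\|v\|\}.
\]
Let $\Omega$ be the finite set of pairs $(\a,\psi)$ in which $\psi$ is
a chain of length at most $N$, and either $\psi$ is of type (C1) and
$\a \in \{\s,\t\}$, or $\psi$ is of type (C2) and
$\a \in \{\s^{-1},\t^{-1}\}$. Consider the condition
\begin{equation}\label{eq:test}
d_\a(\a^k\psi(u))=0 \iff d_\a(\a^k\psi(v))=0
\qquad \text{for all } (\a,\psi) \in \Omega,
\end{equation}
and the finite set of positive numbers
\[
\Delta=\left\{ \frac{\|\psi(u)\|}{\|\psi(v)\|},\
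\frac{\max\{1,d_\a(\psi(u))\}}{\max\{1,d_\a(\psi(v))\}}
\ :\ (\a,\psi) \in \Omega \right\}.
\]
For $\|u\| \ge \|v\|$, $N=2\|u\|+5$ and $k=\|u\|+1$, the next two
theorems are exactly Theorems 3.7 and 3.8 of \cite{lee-problems}.

\begin{theorem}\label{thm:main}
If \eqref{eq:test} holds, then $u$ and $v$ are boundedly translation
equivalent. In fact, every automorphism $\phi$ of $F_2$ satisfies
\[
\min\Delta \le \frac{\|\phi(u)\|}{\|\phi(v)\|} \le \max\Delta.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:normal} we may assume that $\phi$ is a chain.
Replacing $u,v$ by $\iota(u),\iota(v)$ interchanges the two types of
chain and affects neither \eqref{eq:test} nor $\Delta$, so we may
assume that $\phi$ is of type (C1). We use induction on $|\phi|$. If
$|\phi| \le N$, the ratio belongs to $\Delta$.

Let $|\phi|>N$, and apply the factors of $\phi$ one at a time to both
$[u]$ and $[v]$. The sum of the two values of $\mu$ is initially at
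most $N$, so it cannot decrease at each of the first $N+1$ steps. By
Lemma \ref{lem:basic}(iii), we can write $\phi=\chi\a\psi$, where
$(\a,\psi) \in \Omega$ and $\a$ is neutral at both $\psi(u)$ and
$\psi(v)$. Lemma \ref{lem:delete} gives
\[
\frac{\|\phi(u)\|}{\|\phi(v)\|}
=\frac{\|\chi\psi(u)\|+m\,d_\a(\psi(u))}
{\|\chi\psi(v)\|+m\,d_\a(\psi(v))},
\]
with the same $m=|\chi(x)|$ in the numerator and the denominator. By
induction, $\|\chi\psi(u)\|/\|\chi\psi(v)\|$ lies in
$[\min\Delta,\max\Delta]$. By \eqref{eq:test} and the last assertion of
Lemma \ref{lem:delete}, the integers $d_\a(\psi(u))$ and
$d_\a(\psi(v))$ are both zero or both positive. If they are zero, we
are done. If they are positive, their ratio belongs to $\Delta$, and we
are done because $(p+p')/(q+q')$ lies between $p/q$ and $p'/q'$ for
positive $p,p',q,q'$.
\end{proof}

The converse is as follows.

\begin{theorem}\label{thm:converse}
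If $u$ and $v$ are boundedly translation equivalent, then
\eqref{eq:test} holds.
\end{theorem}

\begin{proof}
Let $(\a,\psi) \in \Omega$. By symmetry, assume $\a \in \{\s,\t\}$. Let
$w$ be $u$ or $v$. Since $\mu(\psi(w)) \le \mu(w) \le k$, Lemma
\ref{lem:basic}(iii) shows that $\a$ is neutral at $\a^j\psi(w)$ for
some $j \le k$. By Lemma \ref{lem:delete},
\[
\|\a^{k+i}\psi(w)\|=\|\a^k\psi(w)\|+i\,d_\a(\a^k\psi(w))
\qquad (i \ge 0).
\]
This sequence is bounded exactly when $d_\a(\a^k\psi(w))=0$. By
hypothesis, it is bounded for $w=u$ if and only if it is bounded for
$w=v$.
\end{proof}

Together, the two theorems solve the decision problem.

\begin{algorithm}
Given nontrivial $u,v \in F_2$, put $N=k=\|u\|+\|v\|$ and test the
finitely many conditions in \eqref{eq:test}. The elements $u$ and $v$
are boundedly translation equivalent exactly when all of them hold.
\end{algorithm}

\begin{remark}
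Assume \eqref{eq:test}. The proof of Theorem \ref{thm:main} uses a
ratio of the second kind in $\Delta$ only when $\a$ is neutral at both
words and both increments are positive. Such a ratio is the limit of
$\|\a^j\psi(u)\|/\|\a^j\psi(v)\|$ as $j \to \infty$. If the other
ratios of the second kind are discarded (interpreting neutrality for
type (C2) through $\iota$), then $\min\Delta$ and $\max\Delta$ become
the exact infimum and supremum of $\|\phi(u)\|/\|\phi(v)\|$. In
particular, one can decide whether this ratio is always $1$, which is
the main theorem of \cite{lee-te}.
\end{remark}

\section{Fixed point groups of automorphisms of $F_2$}

Put $K=\langle b,\,aba^{-1}\rangle$. A reduced word lies in $K$ exactly
when its letters $a^{\pm1}$, if there are any, alternate in sign,
beginning with $a$ and ending with $a^{-1}$.

\begin{lemma}\label{lem:K}
(i) $\Fix\s^m=K$ for every $m \ne 0$.

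(ii) If $\theta,\theta'$ are automorphisms such that $\theta(b)$ and
$\theta'(b)$ have the same image in $\Z^2$ up to sign, then $\theta(K)$
and $\theta'(K)$ are conjugate.
\end{lemma}

\begin{proof}
Write a reduced word as
$b^{r_0}a^{\pm1}b^{r_1}\cdots a^{\pm1}b^{r_l}$, allowing zero
exponents. The automorphism $\s^m$ keeps the letters $a^{\pm1}$. It
adds $m$ to each exponent that follows an $a$, and subtracts $m$ from
each exponent that precedes an $a^{-1}$. This gives (i).

For (ii), $M(\theta^{-1}\theta')$ is triangular. So, up to an inner
automorphism, $\theta^{-1}\theta'$ is a product of a power of $\s$ and
inversions of generators. Each of these takes $K$ to a conjugate
of $K$.
\end{proof}

We use Stallings graphs, for which see \cite{km}, and the theorem of
Dyer--Scott \cite{ds} that the fixed point group of a finite order
automorphism of a finitely generated free group is a free factor. In
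rank two, that theorem has the following consequence.
\begin{itemize}
\item[($\dagger$)] If an automorphism of a free group of rank two has
an inner power and fixes a nonabelian subgroup pointwise, then it is
the identity.
\end{itemize}
Indeed, the inner power is trivial because a nonabelian subgroup has
trivial centralizer, and the only nonabelian free factor is the whole
group.

\begin{theorem}\label{thm:fix}
A finitely generated subgroup $H$ of $F_2$ is a fixed point group if
and only if it is trivial, maximal cyclic, equal to $F_2$, or equal to
$\theta(K)$ for some automorphism $\theta$.
\end{theorem}

\begin{proof}
These subgroups are the fixed point groups of, respectively, the
inversion of both generators, conjugation by a generator of $H$, the
identity, and $\theta\s\theta^{-1}$.

Conversely, let $H=\Fix\phi$. Roots in $F_2$ are unique, so an abelian
$H$ is trivial or maximal cyclic. Assume that $H$ is nonabelian and
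$\phi \ne 1$. We are free to replace $\phi$ by a conjugate.

By ($\dagger$), $M(\phi)$ has infinite order. Thus $M(\phi)^2$ is not
the identity and has determinant $1$ and trace at least $2$. It is
conjugate in $GL_2(\Z)$ to a nonnegative matrix, by the usual reduction
argument. Namely, choose a conjugate with rows $(p,q)$, $(r,s)$ and
with $|p-s|$ least. If $qr \ne 0$, conjugation by $S^{\pm1},R^{\pm1}$
shows that $|p-s| \le |q|,|r|$, and then
$(p-s)^2+4qr=(p+s)^2-4 \ge 0$ forces $qr>0$. So $qr \ge 0$ in any case.
Hence $p,s>0$, and conjugation by $M(\iota)$, if needed, makes
$q,r \ge 0$. We may therefore assume that $\phi^2 \equiv \chi$, where
$\chi$ is a nonempty chain of type (C1). Interchanging $a$ and $b$ if
necessary, we also assume that its first step is $\s$.

Let $1 \ne h \in H$. The chain $\chi$ returns $[h]$ to itself. By Lemma
\ref{lem:basic}(iii), every step is therefore neutral, and then every
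step preserves cyclic length. For the first step, this says that
$n(h;a)=2c(h)$ and that each block contains $a$ exactly once. So the
letters $a^{\pm1}$ alternate in sign around $[h]$, and $\s$ fixes
$[h]$. If $\t$ occurs in $\chi$, its first occurrence thus acts on
$[h]$, and in the same way $n(h;b)=2c(h)$ and each block contains $b$
exactly once. All blocks are then $ab$ or $ba$, so $[h]$ is a power of
$[aba^{-1}b^{-1}]$ or of its inverse.

Let $\Gamma$ be the Stallings graph of $H$ with the tail to the base
point removed. Every reduced path in $\Gamma$ is part of a cyclically
reduced closed path, and so reads a subword of $[h]$ for some
$h \in H$. Since $H$ is nonabelian, $\Gamma$ has a vertex of degree at
least $3$. A reduced path of length two ending there has two
continuations, whereas in the words $(aba^{-1}b^{-1})^{j}$, $j \in \Z$,
any two consecutive letters determine the next. Hence $\t$ does not
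occur in $\chi$, and $\chi=\s^m$ with $m \ge 1$.

By alternation, no path in $\Gamma$ reads $ab^ra$ with $r \in \Z$. Take
as base point the initial vertex of an edge labeled $a$. Then, along
any reduced loop at the base point, the letters $a^{\pm1}$ alternate,
beginning with $a$ and ending with $a^{-1}$. So, after conjugating
$\phi$ by an inner automorphism, we have $H \le K$. Now
$\phi^2\s^{-m}$ is inner and fixes $H$ pointwise, whence $\phi^2=\s^m$.
Thus $\phi$ commutes with $\s^m$ and preserves $\Fix\s^m=K$, and its
restriction to $K$ has trivial square. Applying ($\dagger$) to $K$
gives $H=K$.
\end{proof}

The next corollary contains \cite[Theorem 4.6]{lee-problems}, where the
two bounds are $4n+4$ and $(2^{4n+4}+1)n$.

\begin{corollary}
Let $H=\langle u_1,\dots,u_l\rangle$ be a fixed point group, and put
$n=\max|u_i|$. Then $H=\Fix(\b\d\chi)$, where $\b$ is of type (W1),
$\chi$ is a chain of length at most $2n$, and $\d(w)=g^{-1}wg$ for some
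$g$ with $|g| \le (4^n+3)n$.
\end{corollary}

\begin{proof}
In the first three cases of Theorem \ref{thm:fix}, use the
automorphisms named in its proof. In the last case, the image of $H$ in
$\Z^2$ is generated by a primitive vector $(p,q)$. Some $u_i$ maps to a
nonzero multiple of it, so $|p|+|q| \le n$. By Lemma \ref{lem:K}, for
any $\theta$ such that $\theta(b)$ has image $\pm(p,q)$, we have
$H=\Fix\phi$ for some $\phi \equiv \theta\s\theta^{-1}$.

If $pq=0$, we can take $\phi \equiv \s$ or $\phi \equiv \t$. Otherwise
we may assume by symmetry that $p,q>0$. The Euclidean algorithm then
provides $\theta$ as a chain of type (C1), of length less than $n$,
with matrix $A=A'R$. Let
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. From
$SR^{-1}=JS^{-1}$ and $AJ=J(A^{T})^{-1}$ we obtain
\[
ASA^{-1}=J\,(A^{T})^{-1}S^{-1}(A')^{-1},
\]
which is $J$ times a product of $2|\theta|$ factors $S^{-1},R^{-1}$. In
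either case, $\phi=\b\d\chi$ with $|\chi| \le 2n$.

It remains to bound $g$. Choose two noncommuting generators, say
$u_1,u_2$, and put $x_i=\b^{-1}(u_i)$. Then $|x_i| \le n$ and
$|gx_ig^{-1}|=|\chi(u_i)| \le 4^nn$. In the Cayley tree, the vertices
$1$ and $g^{-1}$ are therefore within $n/2$ and $4^nn/2$, respectively,
of the axis of each $x_i$. Apart from end segments of these lengths,
the path from $1$ to $g^{-1}$ lies on both axes. The axes of
noncommuting elements overlap in length at most
$\|x_1\|+\|x_2\| \le 2n$, and the bound follows.
\end{proof}

The test printed as Algorithm 4.7 in the arXiv version of
\cite{lee-problems} asks only whether some member of a finite set of
automorphisms fixes the generators of $H$. That set contains the
identity, so a different test is needed. Theorem \ref{thm:fix} and
Lemma \ref{lem:K}(ii) give the following one. Its steps are standard
computations with Stallings graphs \cite{km} and the Euclidean
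algorithm.

\begin{algorithm}
Given generators of $H$, compute a basis of $H$. If $H$ is trivial or
equal to $F_2$, it is a fixed point group. If $H$ is infinite cyclic,
it is one exactly when its generator is not a proper power. Otherwise,
compute the image of $H$ in $\Z^2$. If this image is not generated by a
single primitive vector, $H$ is not a fixed point group. If it is,
choose an automorphism $\theta$ such that $\theta(b)$ maps to that
vector. Then $H$ is a fixed point group exactly when it is conjugate to
$\theta(K)$.
\end{algorithm}

\end{document}
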